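\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Zpx}{\Z_p^{\times}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Qut}{\mathrm{Qut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TA}{\mathfrak{T}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rmod}{\mathcal{R}}
\newcommand{\Cay}{\mathrm{Cay}}

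\begin{document}

\title[Quantum rigidity of prime-order circulants]
{Two-basepoint modules in characteristic $p$\\ and the quantum rigidity of prime-order circulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can a vertex-transitive graph of prime order $p$, neither complete nor empty, have quantum
symmetry? We give a short proof that it cannot. Marashdeh showed that such a graph is quantum
rigid whenever its two-basepoint Terwilliger module is full, and established fullness for
$p\le250$ by computer. We reduce the module modulo $p$ itself. Its vectors become polynomials,
three of its operators shift degrees by $k$, $k-1$ and $-k$, where $k$ is the type of the graph,
and fullness follows for every $p$. Rigidity is then a direct calculation with products of three
entries of the magic unitary. The proof uses neither Tannakian duality nor computation. It
contains Marashdeh's criterion and capture dichotomy, proves his capture conjecture, and covers
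all Paley graphs of prime order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The quantum automorphism group $\Qut(X)$ of a finite graph $X$, defined by Banica \cite{Ban05}
following Bichon \cite{Bic03}, lies between $\Aut(X)$ and Wang's quantum permutation group
\cite{Wang98}. Its function algebra $A(X)$ is generated by the entries of a magic unitary that
commutes with the adjacency matrix. When these entries commute with one another,
$\Qut(X)=\Aut(X)$, and $X$ is said to have \emph{no quantum symmetry}, or to be \emph{quantum
rigid}.

Vertex-transitive graphs of prime order $p$ are circulants \cite{Tur67}. The group $E\le\Zpx$ of
multipliers preserving the connection set is a proper subgroup unless the graph is complete or
empty, and its order $k$ is the \emph{type} of the graph. Leaving those two graphs aside, Banica,
Bichon and Chenevier \cite{BBC07} proved rigidity for $p>6^{\varphi(k)}$, and Chassaniol
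\cite{Cha19} for $k\le8$; see also Schmidt \cite{Sch20} for the Paley graphs $P_{13}$ and $P_{17}$.
The closest work to ours, and the strongest we know, is that of Marashdeh \cite{Mar26}. He
obtained rigidity for $p>(k-1)(k-2)+2$, for $k\le10$ and, by machine, for $p\le250$, and he
reduced the general case to a conjecture about the following module.

\subsection*{The two-basepoint module}
Let $p\ge5$ be prime and let $E\le\Zpx$ be a subgroup of order $k$ containing $-1$. The
\emph{classes} of $\Zp$ are $C_0=\{0\}$ and the cosets $C_1=E,C_2,\dots,C_r$ of $E$. We regard
$\C^p$ as the space of functions on $\Zp$, with point masses $\delta_x$, indicators $\chi_Y$ and
constant function $\one$. For $0\le s\le r$ and $a\in\Zp$ define the $0/1$ matrices $T_s$ and
$E_s^*(a)$ by
\[
(T_sf)(x)=\sum_{c\in C_s}f(x-c),\qquad \bigl(E^*_s(a)f\bigr)(x)=\chi_{a+C_s}(x)\,f(x).
\]
For $a\ne b$, Marashdeh's two-basepoint version of the Terwilliger algebra \cite{Ter92} is the
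algebra $\TA(a,b)\subseteq M_p(\C)$ generated by all $T_s$, $E_s^*(a)$ and $E_s^*(b)$. He attaches
to it the module $W(a,b)=\TA(a,b)\delta_a+\TA(a,b)\delta_b$ and a \emph{reachable module}
$\Rmod(a,b)$, whose definition we recall in Section~\ref{sec:capture}.

\subsection*{Main results}
The criterion of \cite[Thm.~4.7 and \S5]{Mar26} gives rigidity when $E$ is proper and $W(0,1)$ or
$\Rmod(0,1)$ equals $\C^p$. Our first theorem reaches the same conclusion with no hypothesis on
the modules.

\begin{theoremletter}[$=$ Theorem~\ref{thm:rigid}]\label{thm:A}
A vertex-transitive graph of prime order $p\ge5$ is quantum rigid if and only if it is neither
complete nor empty. In particular every Paley graph of prime order is quantum rigid.
\end{theoremletter}

This includes all the rigidity results quoted above. The reason behind it is that the
two-basepoint module is always full.

\begin{theoremletter}[$=$ Theorem~\ref{thm:full} and Corollary~\ref{cor:matrix}]\label{thm:B}
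If $E\ne\Zpx$, then $W(a,b)=\C^p$ and $\TA(a,b)=M_p(\C)$ for all $a\ne b$.
\end{theoremletter}

The first equality extends the computation of \cite[Thm.~8.1]{Mar26} to all primes, and the second
answers \cite[Question~9.5]{Mar26}. We also obtain the capture dichotomy \cite[Thm.~5.8]{Mar26},
and we determine which of its alternatives occurs, which proves
\cite[Conjs.~9.1 and 9.3]{Mar26}.

\begin{corollaryletter}[$=$ Corollary~\ref{cor:capture}]\label{cor:C}
Let $K=\{z\in\Zp:\delta_z\in\Rmod(0,1)\}$. If $E\ne\Zpx$, then $\Rmod(0,1)=\C^p$ and $K=\Zp$.
If $E=\Zpx$, then $K=\{0,1\}$.
\end{corollaryletter}

\subsection*{Method}
Integer vectors that are independent modulo a prime are independent over $\C$. The computation in
\cite[\S8]{Mar26} uses this with a large auxiliary prime; we use the prime $p$. The classes are
the fibres of $x\mapsto x^k$, so modulo $p$ the algebra $\TA(a,b)$ can multiply by $(x-a)^k$ and by
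$(x-b)^k$, and hence by their difference, which has degree $k-1$. The operator $T_1-kI$ lowers
degrees by exactly $k$. Since $2k<p$, these moves reach every degree below $p$.

Tracking degrees of polynomial functions on $\Zp$ is an old idea. It underlies the proofs by Schur
\cite{Sch08}, Wielandt \cite{Wie69} and M\"uller \cite{Mul05} of Burnside's theorem on groups of
prime degree, and our power-sum calculation in Lemma~\ref{lem:lower} is the one used in
\cite{Mul05}. Terwilliger algebras in positive characteristic were studied by Hanaki \cite{Han20}.
The new step is to apply the degree argument to the two-basepoint module and lift the result to
characteristic zero.

To pass from fullness to rigidity, we observe that for a magic unitary $u$ commuting with the
adjacency matrix, the matrix $(u_{aa}u_{xy}u_{bb})_{x,y}$ commutes with $\TA(a,b)$, and must
therefore be diagonal. An identity for three projections finishes the proof. These two steps are
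the operator counterparts of the realization and assembly lemmas of
\cite[Lems.~4.5 and 4.6]{Mar26}, and the use of a third vertex comes from the latter. Working with
the entries of $u$ removes the intertwiner category and Tannakian duality, while
Theorem~\ref{thm:B} removes the cascade argument, the threshold, the certificates and the
computer search. No result of \cite{Mar26} is assumed.

\subsection*{Organization}
Sections~\ref{sec:prelim} and \ref{sec:circulant} each recall one known lemma, with proof.
Section~\ref{sec:module} contains the degree argument, and Section~\ref{sec:rigid} deduces
Theorem~\ref{thm:A}. Section~\ref{sec:capture}, which is not needed for rigidity, completes
Theorem~\ref{thm:B} and proves Corollary~\ref{cor:C}.

\section{Preliminaries}\label{sec:prelim}

A \emph{magic unitary} is a square matrix $u$ of projections in a unital $C^*$-algebra, with all
row and column sums equal to $1$. Two different entries of one row or one column then have product
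zero. For a graph $X$ with adjacency matrix $d_X$, the algebra $A(X)$ is the universal
$C^*$-algebra generated by the entries of a magic unitary $u$ with $ud_X=d_Xu$. If $X$ is complete
or empty the last relation is automatic, and then $A(X)$ is noncommutative as soon as $X$ has at
least four vertices \cite{Wang98}.

\begin{lemma}\label{lem:orth}
Let $u$ be a magic unitary commuting with a complex matrix $B$. If $u_{xy}u_{zw}\ne0$, then
$B_{xz}=B_{yw}$.
\end{lemma}

\begin{proof}
Multiply the equality $\sum_iB_{xi}u_{iw}=\sum_ju_{xj}B_{jw}$ by $u_{xy}$ on the left and by
$u_{zw}$ on the right. What remains is $B_{xz}\,u_{xy}u_{zw}=B_{yw}\,u_{xy}u_{zw}$.
\end{proof}

\section{Circulant graphs of prime order}\label{sec:circulant}

A vertex-transitive graph of prime order $p$ has an automorphism of order $p$, by Cauchy's
theorem, and this is a $p$-cycle. The graph is therefore a circulant $X=\Cay(\Zp,S)$, in which $x$
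and $y$ are adjacent when $x-y\in S$, for some $S=-S\subseteq\Zpx$. We call $X$ \emph{nontrivial}
if $\emptyset\ne S\ne\Zpx$. In that case the multiplier group $E=\{e\in\Zpx:eS=S\}$ is a proper
subgroup of $\Zpx$, and we form the classes $C_s$ and the matrices $T_s$ from it. Every map
$x\mapsto ex+c$ with $e\in E$ and $c\in\Zp$ is an automorphism of $X$.

\begin{lemma}[cf.\ {\cite[Lem.~4.1]{BBC07}, \cite[\S6]{Cha19}}]\label{lem:spec}
Let $X$ be a nontrivial circulant of prime order $p$, and let $u$ be a magic unitary commuting
with $d_X$. Then $u$ commutes with every $T_s$, and
\begin{equation}\label{eq:class}
u_{xy}u_{zw}\ne0\quad\Longrightarrow\quad x-z\text{ and }y-w\text{ lie in the same class}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive complex $p$-th root of unity, and put
$\lambda_Y(t)=\sum_{c\in Y}\omega^{tc}$. The vectors $(\omega^{-tx})_{x}$, $t\in\Zp$, form a common
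eigenbasis of $d_X$ and $T_s$, with eigenvalues $\lambda_S(t)$ and $\lambda_{C_s}(t)$. Suppose that
$\lambda_S(t)=\lambda_S(t')$ with $t\ne t'$. Since $S\ne\emptyset$, the value $|S|$ is taken only
at $0$, so $t,t'\ne0$. The numbers $\omega,\dots,\omega^{p-1}$ are linearly independent over $\Q$,
so $tS=t'S$. Thus $t'\in tE$, and $\lambda_{C_s}(t)=\lambda_{C_s}(t')$. By interpolation $T_s$ is
a polynomial in $d_X$, and so commutes with $u$. Lemma~\ref{lem:orth} with $B=T_s$ now gives
\eqref{eq:class}.
\end{proof}

\section{The two-basepoint module modulo \texorpdfstring{$p$}{p}}\label{sec:module}

In this section $E$ is a proper subgroup of $\Zpx$ of order $k$, so that $2k\le p-1$. We identify
functions $\Zp\to\Zp$ with polynomials over the field $\Zp$ of degree less than $p$. Integer
matrices act on them by reduction modulo $p$.

\begin{lemma}\label{lem:lower}
If $f\colon\Zp\to\Zp$ has degree $n\ge k$, then $(T_1-kI)f$ has degree exactly $n-k$.
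\end{lemma}

\begin{proof}
As $E$ is cyclic of order $k$, the sum $\sum_{e\in E}e^j$ is $0$ for $0<j<k$ and is $k$ for $j=k$.
By the binomial theorem, $(T_1-kI)x^m=\sum_{e\in E}\bigl((x-e)^m-x^m\bigr)$ is therefore zero for
$m<k$, and for $k\le m<p$ it equals
\[
(-1)^k\,k\binom mk x^{m-k}+\text{terms of lower degree}.
\]
The displayed coefficient is not divisible by $p$, because $m<p$.
\end{proof}

\begin{theorem}[Fullness]\label{thm:full}
Let $a\ne b$, and let $W\subseteq\C^p$ be a subspace that contains $\one$ and is invariant under
$T_1$ and under all $E_s^*(a)$ and $E_s^*(b)$. Then $W=\C^p$.
\end{theorem}

\begin{proof}
Let $V$ be the reduction modulo $p$ of the set of integer vectors in $W$. It is a $\Zp$-linear
space of polynomials, contains $1$, and is invariant under the same matrices as $W$. The function
$(x-a)^k$ is constant on each set $a+C_s$, so multiplication by it is a $\Zp$-linear combination of
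the $E_s^*(a)$ and preserves $V$. The same is true of $(x-b)^k$, and hence of
\[
(x-a)^k-(x-b)^k=k(b-a)\,x^{k-1}+\text{terms of lower degree},
\]
a polynomial of degree exactly $k-1$.

Let $\Delta$ be the set of degrees of nonzero elements of $V$. These multiplications and
Lemma~\ref{lem:lower} show that
\begin{equation}\label{eq:moves}
\text{if $n\in\Delta$, then $\Delta$ contains those of $n+k,\ \ n+k-1,\ \ n-k$ that lie in
$[0,p-1]$.}
\end{equation}
Since $0\in\Delta$, we have $k\in\Delta$. If $n\in\Delta$ and $1\le n\le k$, then
$n+k-1<2k<p$, so $\Delta$ contains $n+k-1$ and then $n-1$. Descending from $k$ gives
$0,1,\dots,k\in\Delta$, and adding $k$ repeatedly gives $\Delta=\{0,\dots,p-1\}$.

Thus $W$ contains $p$ integer vectors whose reductions have distinct degrees and so are linearly
independent. Their determinant is nonzero modulo $p$, hence nonzero, and $W=\C^p$.
\end{proof}

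\section{Quantum rigidity}\label{sec:rigid}

\begin{lemma}[Insertion]\label{lem:insert}
Let $X$ be a nontrivial circulant of prime order $p$, and let $v$ be a magic unitary commuting
with $d_X$. For $a\ne b$ and all $x,y\in\Zp$,
\[
v_{aa}\,v_{xy}\,v_{bb}=\delta_{xy}\,v_{aa}\,v_{bb}.
\]
\end{lemma}

\begin{proof}
Let $N$ be the matrix with entries $N_{xy}=v_{aa}v_{xy}v_{bb}-\delta_{xy}v_{aa}v_{bb}$. It commutes
with $T_1$, because $v$ does and $T_1$ has scalar entries. If $x\ne y$ and $N_{xy}\ne0$, then both
$v_{aa}v_{xy}$ and $v_{xy}v_{bb}$ are nonzero. By \eqref{eq:class}, $x$ and $y$ then lie in the same
set $a+C_s$ and in the same set $b+C_t$. This says that $N$ commutes with all the diagonal matrices
$E_s^*(a)$ and $E_t^*(b)$. Finally $N\one=0$, since the rows of $v$ sum to $1$. The subspace
$\{f\in\C^p:Nf=0\}$ therefore satisfies the hypotheses of Theorem~\ref{thm:full}. It is all of
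$\C^p$, so $N=0$.
\end{proof}

\begin{lemma}[Three projections]\label{lem:three}
Let $P,Q,R$ be projections in a $C^*$-algebra such that
\[
PRQ=PQ,\qquad QPR=QR,\qquad PQR=PR.
\]
Then $PQ=QP$.
\end{lemma}

\begin{proof}
The three relations give
\[
PQ\,PQ=PQ\,(PRQ)=P\,(QPR)\,Q=(PQR)\,Q=PRQ=PQ.
\]
Hence $Z=PQ(1-P)$ satisfies $ZZ^*=PQP-PQPQP=0$. So $PQ=PQP$ is self-adjoint, that is, $PQ=QP$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $X$ be a vertex-transitive graph of prime order $p\ge5$. Then $A(X)$ is commutative if and only
if $X$ is neither complete nor empty.
\end{theorem}

\begin{proof}
Complete and empty graphs were dealt with in Section~\ref{sec:prelim}, so let $X$ be a nontrivial
circulant. Take two entries $P=u_{aa'}$ and $Q=u_{bb'}$ of the magic unitary of $A(X)$. They
commute if $a=b$, and also if $PQ=0$, since then $QP=(PQ)^*=0$. Otherwise \eqref{eq:class} shows
that $e=(a'-b')/(a-b)$ belongs to $E$. Then $\sigma(x)=a'+e(x-a)$ is an automorphism of $X$ with
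$\sigma(a)=a'$ and $\sigma(b)=b'$.

Put $v_{xy}=u_{x,\sigma(y)}$. Being the product of $u$ and the permutation matrix of $\sigma$, the
matrix $v$ is a magic unitary commuting with $d_X$, and $P=v_{aa}$, $Q=v_{bb}$. Choose a third
vertex $z$ and put $R=v_{zz}$. Lemma~\ref{lem:insert}, applied to the pairs $(a,b)$, $(b,z)$ and
$(a,z)$, gives the three relations of Lemma~\ref{lem:three}. Hence $PQ=QP$.
\end{proof}

\section{The reachable module and the capture dichotomy}\label{sec:capture}

We return to a prime $p\ge5$ and a subgroup $E\le\Zpx$ containing $-1$.

\begin{corollary}\label{cor:matrix}
If $E\ne\Zpx$ and $a\ne b$, then $W(a,b)=\C^p$ and $\TA(a,b)=M_p(\C)$.
\end{corollary}

\begin{proof}
The subspace $\TA(a,b)\delta_a\subseteq W(a,b)$ is invariant under $\TA(a,b)$ and contains
$\one=\sum_sT_s\delta_a$, so it equals $\C^p$ by Theorem~\ref{thm:full}. For each $x$ choose
$B_x\in\TA(a,b)$ with $B_x\delta_a=\delta_x$. The generators of $\TA(a,b)$ are self-adjoint, so it
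contains every $B_xE_0^*(a)B_y^*$, and these are the matrix units.
\end{proof}

Define $U\colon\C\to\C^p$ by $U(1)=\one$, and let $M\colon\C^p\otimes\C^p\to\C^p$ be pointwise
multiplication, so that $U^*\delta_x=1$ and $M^*\delta_x=\delta_x\otimes\delta_x$. Let $\cat$
consist of the maps between tensor powers of $\C^p$ obtained from $U$, $M$, $T_0=\id$ and
$T_1,\dots,T_r$ by linear combinations, composition, tensor products and adjoints. The reachable
module of \cite[Def.~5.1]{Mar26} is the subspace
\[
\Rmod(a,b)=\{F(\delta_a\otimes\delta_b)\ :\ F\colon\C^p\otimes\C^p\to\C^p\text{ belongs to }\cat\}.
\]

\begin{corollary}\label{cor:capture}
If $E\ne\Zpx$, then $\Rmod(a,b)=\C^p$ for all $a\ne b$. If $E=\Zpx$, the point masses in
$\Rmod(a,b)$ are exactly $\delta_a$ and $\delta_b$.
\end{corollary}

\begin{proof}
The maps $\id\otimes U^*$, $U^*\otimes\id$ and $U(U^*\otimes U^*)$ show that $\Rmod(a,b)$ contains
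$\delta_a$, $\delta_b$ and $\one$. If $f=F(\delta_a\otimes\delta_b)$ with $F$ in $\cat$, then, as
in \cite[Lem.~4.5]{Mar26}, the maps
\[
T_1F,\qquad M(T_s\otimes F)(M^*\otimes\id),\qquad M(F\otimes T_s)(\id\otimes M^*)
\]
belong to $\cat$ and send $\delta_a\otimes\delta_b$ to $T_1f$, $E_s^*(a)f$ and $E_s^*(b)f$
respectively. For proper $E$, Theorem~\ref{thm:full} now gives $\Rmod(a,b)=\C^p$.

If $E=\Zpx$, then $r=1$ and $T_1=UU^*-\id$, so every map in $\cat$ is equivariant for all
permutations of $\Zp$. Each vector of $\Rmod(a,b)$ is then constant on the $p-2\ge3$ points other
than $a$ and $b$, which excludes any further point mass.
\end{proof}

\section*{Concluding remarks}

\noindent(1) The proofs of Lemma~\ref{lem:spec} and of the results in Sections~\ref{sec:module}
and \ref{sec:rigid} do not use $S=-S$ or $-1\in E$. Hence $A(X)$ is also commutative for every
nontrivial circulant digraph of prime order, and in particular for Paley tournaments of prime
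order.

\smallskip\noindent(2) The argument does not presuppose the classical automorphism group, and in
fact recovers it. Given $\pi\in\Aut(X)$ with $X$ nontrivial, \eqref{eq:class} lets us compose $\pi$
with an element of $\Zp\rtimes E$ so that it fixes $0$ and $1$. Lemma~\ref{lem:insert}, applied to
its permutation matrix, shows that the composite is the identity. Thus
$\Qut(X)=\Aut(X)=\Zp\rtimes E$; the second equality is Alspach's theorem \cite{Als73}.

\smallskip\noindent(3) We make no claim about the least number of convolutions needed to produce a
point mass, the capture depth tabulated in \cite{Mar26}, or about Paley graphs over fields of
non-prime order. Over such fields the binomial coefficients in Lemma~\ref{lem:lower} can vanish.

\begin{thebibliography}{99}

\bibitem{Als73} B.~Alspach, \emph{Point-symmetric graphs and digraphs of prime order and
transitive permutation groups of prime degree}, J. Combin. Theory Ser. B \textbf{15} (1973),
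12--17.

\bibitem{Ban05} T.~Banica, \emph{Quantum automorphism groups of homogeneous graphs}, J. Funct.
Anal. \textbf{224} (2005), 243--280.

\bibitem{BBC07} T.~Banica, J.~Bichon and G.~Chenevier, \emph{Graphs having no quantum symmetry},
Ann. Inst. Fourier (Grenoble) \textbf{57} (2007), 955--971.

\bibitem{Bic03} J.~Bichon, \emph{Quantum automorphism groups of finite graphs}, Proc. Amer. Math.
Soc. \textbf{131} (2003), 665--673.

\bibitem{Cha19} A.~Chassaniol, \emph{Study of quantum symmetries for vertex-transitive graphs using
intertwiner spaces}, arXiv:1904.00455 (2019).

\bibitem{Han20} A.~Hanaki, \emph{Modular Terwilliger algebras of association schemes},
arXiv:2004.09692 (2020).

\bibitem{Mar26} M.~F.~Marashdeh, \emph{Two-basepoint Terwilliger algebras and the quantum symmetry
of prime-order circulants}, arXiv:2609.00462 (2026).

\bibitem{Mul05} P.~M\"uller, \emph{Permutation groups of prime degree, a quick proof of Burnside's
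theorem}, Arch. Math. (Basel) \textbf{85} (2005), 15--17; arXiv:math/0310200.

\bibitem{Sch20} S.~Schmidt, \emph{On the quantum symmetry of distance-transitive graphs}, Adv.
Math. \textbf{368} (2020), 107150; arXiv:1906.06537.

\bibitem{Sch08} I.~Schur, \emph{Neuer Beweis eines Satzes von W.~Burnside}, Jahresber. Deutsch.
Math.-Verein. \textbf{17} (1908), 171--176.

\bibitem{Ter92} P.~Terwilliger, \emph{The subconstituent algebra of an association scheme, I},
J. Algebraic Combin. \textbf{1} (1992), 363--388.

\bibitem{Tur67} J.~Turner, \emph{Point-symmetric graphs with a prime number of points}, J. Combin.
Theory \textbf{3} (1967), 136--145.

\bibitem{Wang98} S.~Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys.
\textbf{195} (1998), 195--211.

\bibitem{Wie69} H.~Wielandt, \emph{Permutation groups through invariant relations and invariant
functions}, lecture notes, Ohio State University, Columbus, 1969.

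\end{thebibliography}

\end{document}
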